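\documentclass[twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Corner R\'enyi Entropy of the $O(N)$ Quantum Critical Point at Large $N$ and Its Growth under Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $O(N)$ quantum critical point in two space dimensions at large $N$, and the logarithmic term that a corner contributes to its R\'enyi entropies of integer index $n\ge2$. For a nearly smooth corner we obtain the coefficient exactly, as a sum of positive terms. It exceeds that of $N$ free bosons for every $n\ge2$, by a factor $1.45$ for $n=2$ and $2.2$ for $n=3$. A variational argument gives a lower bound at every angle. For the right-angle corner used in lattice studies, the $n=2$ coefficient per component is greater than $0.0077$, while a free boson has $0.0064$. The R\'enyi corner coefficient therefore increases along the flow from the Gaussian to the Wilson-Fisher fixed point. It is not fixed by the number of gapless modes, and it is not monotonic under renormalization.
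\end{abstract}

\maketitle

Ground state entanglement has become a standard diagnostic of quantum criticality \cite{rmp}. In one dimension, its logarithmic growth measures the central charge, which counts degrees of freedom and decreases under renormalization. In two dimensions the leading term obeys a non-universal area law, but a logarithm reappears when the boundary of the subsystem has a corner. For a corner of angle $\theta$ and a subsystem of size $L$, the $n$th R\'enyi entropy is
\begin{equation}
S_n=b_nL-a_n(\theta)\ln L+\dots,
\end{equation}
where $a_n(\theta)$ is universal \cite{casini}. For a nearly smooth corner, $a_n\simeq\sigma_n(\pi-\theta)^2$.

Devakul and Singh \cite{devakul} estimated $a_2(\pi/2)$ and $a_3(\pi/2)$ by series expansions at the Ising, XY and Heisenberg critical points of a bilayer spin model (their sign convention is opposite to ours). They found values roughly proportional to the number $N=1,2,3$ of gapless modes, as did linked cluster calculations \cite{kallin,stoudenmire}. They asked whether the coefficient is monotonic under renormalization.

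Later theory has mostly concerned the von Neumann case. There $\sigma_1$ is proportional to the stress tensor coefficient $C_T$ \cite{bmw,faulkner}, which can increase along certain supersymmetric flows \cite{nishioka}. Whitsitt, Witczak-Krempa and Sachdev showed that, at large $N$, the function $a_1(\theta)$ of the $O(N)$ critical point equals that of $N$ free bosons \cite{whitsitt}. They left the R\'enyi entropies open, since these require a position dependent self-consistent mass. For $n\ge2$, the indices accessible to series expansions and Quantum Monte Carlo, the values we know of at these critical points are all numerical. The most precise one, for the Ising case, lies below the Gaussian value \cite{ngai}, as monotonicity would require.

Here, we treat integer $n\ge2$ analytically in the critical theory of an $N$-component field $\Phi$ with action
\begin{equation}
{\cal S}=\frac12\int d^3x\,\big[(\partial\Phi)^2+\lambda\,\Phi^2\big].
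\end{equation}
The Lagrange multiplier $\lambda$ sets the renormalized $\Phi^2$ to zero. We work to leading order in $1/N$, where the saddle point is exact. We write $\bar a_n$ and $\bar\sigma_n$ for the limits of $a_n/N$ and $\sigma_n/N$, and $a_n^G$ and $\sigma_n^G$ for the values of one free real boson. We derive an exact formula for $\bar\sigma_n$, Eq.~(\ref{main}), and show that
\begin{equation}
\bar\sigma_n>\sigma_n^G\qquad\text{for all integers } n\ge2.
\label{strict}
\end{equation}
We then derive a lower bound at every angle, Eq.~(\ref{bound}), which gives
\begin{equation}
\bar a_2(\pi/2)>0.0077,\qquad \bar a_3(\pi/2)>0.0087.
\label{right}
\end{equation}
Both numbers exceed the Gaussian values. The self-consistent mass is needed only for a straight boundary.

For a straight boundary the $n$-sheeted spacetime has metric $dr^2+r^2d\varphi^2+dz^2$, with $\varphi$ of period $2\pi n$. Its scale invariant saddle point, found by Metlitski, Fuertes and Sachdev \cite{mfs}, is $\lambda=\alpha^2/r^2$. All our results refer to the line defect that this saddle describes. Dividing the metric by $r^2$ gives the product of the hyperbolic plane $\mathbb H^2$ and a circle. There $\lambda=\alpha^2$, and each component has the propagator
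\begin{equation}
G=\frac1{2\pi n}\sum_{k\in\mathbb Z}e^{ik(\varphi-\varphi')/n}\,G_{\Delta_k}.
\end{equation}
Here $G_\Delta=Q_{\Delta-1}(\cosh\rho)/2\pi$, with $Q$ a Legendre function and $\rho$ the distance in $\mathbb H^2$. The dimensions are $\Delta_k=\frac12+\nu_k$, where
\begin{equation}
\nu_0=\alpha>-\tfrac12,\qquad \nu_k=\sqrt{k^2/n^2+\alpha^2}\quad(k\ne0).
\end{equation}
A negative $\alpha$ selects the more singular behavior of the $k=0$ mode near $r=0$.

We insert the representation
\begin{equation*}
Q_{\nu-1/2}(\cosh\rho)=\int_\rho^\infty\frac{e^{-\nu u}\,du}{\sqrt{2\cosh u-2\cosh\rho}}
\end{equation*}
and subtract the propagator for $n=1$, $\alpha=0$. At coincident points this leaves $-g(\alpha)/4\pi^2n$, with
\begin{align}
g(\alpha)&=g_0+\sum_{k\in\mathbb Z}\Big[\psi(\Delta_k)-\psi\Big(\frac12+\frac{|k|}n\Big)\Big],\label{gap}\\
g_0&=\int_0^\infty\frac{n\coth y-\coth(y/n)}{\sinh y}\,dy\nonumber\\
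&=\pi\sum_{k=1}^{n-1}\big(\tfrac12-x\big)\tan\pi x .\label{g0}
\end{align}
Throughout, $\psi$ is the digamma function, $x=k/n$, and terms with $x=1/2$ are defined by continuity. The last line follows from $\coth(y/n)\sinh y=\sum_{k=0}^{n-1}\cosh[(1-2x)y]$ and $\int_0^\infty(\cosh y-\cosh2py)\,dy/\sinh^2y=\pi p\cot\pi p$. The gap equation is $g(\alpha)=0$.

We need a few properties of its solution. The numerator of the integrand in Eq.~(\ref{g0}) is $n{\cal L}(y)-{\cal L}(y/n)$, where ${\cal L}(y)=\coth y-1/y\le y/3$. The integrals of ${\cal L}(y)/\sinh y$ and $y/\sinh y$ are $\ln2$ and $\pi^2/4$, so
\begin{equation}
g_0\ge n\ln2-\frac{\pi^2}{12n}>(n-1)\ln2 .
\label{g0bound}
\end{equation}
The $k\ne0$ terms in Eq.~(\ref{gap}) are nonnegative, and hence $g\ge g_0+\psi(\frac12+\alpha)-\psi(\frac12)$. Thus $g>0$ for $\alpha\ge0$, while $g\to-\infty$ as $\alpha\to-1/2$. There is therefore a root $\alpha=-s$ with $0<s<1/2$. For $n\ge4$ we have $s>1/4$, because $g_0>2.56$ and $\psi(\frac12)-\psi(\frac14)<2.27$.

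The root is unique. At any root, $\psi(\Delta_0)>\psi(1)-1/\Delta_0$ gives $1/\Delta_0>g_0+2\ln2$. Using $\psi'(\frac12+\nu)<1/\nu$ and $\sum_{k\ge1}\nu_k^{-2}<\pi n/2s$, we find $g'>\Delta_0^{-2}+\psi'(\frac32)-\pi n$ there. By Eq.~(\ref{g0bound}) this is positive for every $n\ge2$.

We now bend the boundary. The response is governed by the displacement operator $D_i$, which has dimension 2 and unit spin about the line. With $\langle D_i(z)D_j(0)\rangle=C_D\delta_{ij}/z^4$, it is known \cite{correa,bianchi} that
\begin{equation}
(n-1)\,\sigma_n=C_D/12 .
\label{sigmaCD}
\end{equation}
We extract $C_D$ from the propagator of $\lambda$ and a Ward identity \cite{billo}. Such methods have been used for boundaries \cite{mcavity} and for monodromy defects \cite{giombi,feng}.

Expanding $\frac N2{\rm Tr}\ln(-\nabla^2+\lambda)$ about the saddle gives $\langle\delta\lambda\,\delta\lambda\rangle=-(2/N)(G^2)^{-1}$. In the sector $e^{i\varphi}$ the kernel $G^2$ reduces to $(2\pi n)^{-1}\sum_kG_{\Delta_k}G_{\Delta_{n-k}}$. Products of propagators on $\mathbb H^2$ have the expansion \cite{fitzpatrick}
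\begin{equation}
G_{\Delta_k}G_{\Delta_{n-k}}=\sum_{j\ge0}c_{kj}\,G_{\Delta_{kj}},
\end{equation}
where $\Delta_{kj}=\Delta_k+\Delta_{n-k}+2j$. In terms of $R(y)=\Gamma(y)/\Gamma(y+\frac12)$, the coefficients are
\begin{align}
c_{kj}={}&\frac{\Gamma(j+\frac12)}{2\pi\,j!}\,\big(\Delta_{kj}-\tfrac12\big)\,R\big(\Delta_{kj}-j-\tfrac12\big)\nonumber\\
&\times R(\Delta_k+j)\,R(\Delta_{n-k}+j)>0 .
\end{align}
In particular,
\begin{equation}
c_{k0}=\frac{R(\Delta_k)R(\Delta_{n-k})}{2\sqrt\pi\,R(\Delta_{k0})}.
\end{equation}
On functions with Laplacian eigenvalue $\delta(\delta-1)$, the kernel thus acts as $B(\delta)/2\pi n$, with
\begin{equation}
B(\delta)=\sum_{k,j}\frac{c_{kj}}{\Delta_{kj}(\Delta_{kj}-1)-\delta(\delta-1)} .
\end{equation}
The zeros of $B$ are the dimensions of the unit-spin defect operators that couple to $\lambda$. At $\delta=2$ the denominators are
\begin{equation}
d_{kj}=(\Delta_{kj}-2)(\Delta_{kj}+1).
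\end{equation}
They are positive except for $j=0$ and $k=0,n$, where $\Delta_{00}=1-s+\sqrt{1+s^2}$ lies between $3/2$ and $2$.

The displacement operator requires $B(2)=0$. We verify this directly, since we will also use it to bound remainders. Let $u=Q_{a-1/2}(\zeta)$, $w=Q_{b-1/2}(\zeta)$ and $p=\zeta^2-1$. The Legendre equation gives
\begin{align*}
[p(u'w-uw')]'&=(a^2-b^2)\,uw,\\
(p^2u'w')'&=(a^2-\tfrac14)\,puw'+(b^2-\tfrac14)\,pu'w .
\end{align*}
As $\zeta\to1$, both $pu'$ and $pw'$ tend to $-1$, and $u-w\to\psi(b+\frac12)-\psi(a+\frac12)$. Integrate $\zeta$ times the first identity, integrate the second, and eliminate $\int p(u'w-uw')\,d\zeta$. For $a+b>1$ the result is
\begin{equation*}
\int_1^\infty\!\zeta uw\,d\zeta=\frac{(a^2-b^2)[\psi(a+\frac12)-\psi(b+\frac12)]-2}{(a^2-b^2)^2-2(a^2+b^2)+1}.
\end{equation*}
For $a=\nu_k$ and $b=\nu_{n-k}$ the denominator is $-4\alpha^2$. The spherical function with $\delta=2$ is $\zeta=\cosh\rho$, so the left side is $2\pi\sum_jc_{kj}/d_{kj}$. Continuing analytically in $a$ and $b$ for $k=0,n$, we obtain $\sum_jc_{kj}/d_{kj}=T_k/8\pi\alpha^2$, where
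\begin{equation*}
T_k=2-(2x-1)\,[\psi(\Delta_k)-\psi(\Delta_{n-k})].
\end{equation*}
At $\alpha=0$, $T_k$ equals $\pi(1-2x)\tan\pi x$ for $0<k<n$ and vanishes otherwise, so $\sum_kT_k=2g_0$. Turning on $\alpha$ shifts $\psi(\Delta_k)$ by an amount $\eta_k=O(k^{-2})$ that is even in $k$. Under symmetric summation, $\sum_kT_k$ then shifts by $-2\sum_k(2x-1)\eta_k=2\sum_k\eta_k$. Hence
\begin{equation}
B(2)=\sum_{k,j}\frac{c_{kj}}{d_{kj}}=\frac{g(\alpha)}{4\pi\alpha^2},
\label{sumrule}
\end{equation}
which vanishes at the saddle point.

Near this zero, $B\simeq W_n[\delta(\delta-1)-2]$, with $W_n=\sum c_{kj}/d_{kj}^2>0$. The sectors $e^{\pm i\varphi}$ of $\langle\delta\lambda\,\delta\lambda\rangle$ therefore contain the term
\begin{equation}
\frac4{NW_n}\cos(\varphi-\varphi')\,G_2,\qquad G_2\simeq\frac{2(rr')^2}{3\pi z^4},
\end{equation}
where the second form holds at large separation $z$ along the line. Singlet bilinears that do not mix with $\lambda$ keep the dimensions $\Delta_{k0}$ plus a nonnegative integer. None of these equals 2, so the term belongs to $D_i$ alone.

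Back in flat space, write the corresponding term of the defect expansion as $\lambda\supset\beta\,\hat r_iD_i$. Then
\begin{equation}
\beta^2C_D=\frac8{3\pi NW_n}.
\end{equation}
Conformal symmetry fixes $\langle\lambda\,D_i(z)\rangle=\beta C_D\hat r_i/(r^2+z^2)^2$. The Ward identity equates its integral over $z$, up to a sign convention, with $\partial_i\langle\lambda\rangle=-2\alpha^2\hat r_i/r^3$. This gives $|\beta|C_D=4\alpha^2/\pi$, and so $C_D=6N\alpha^4W_n/\pi$. By Eq.~(\ref{sigmaCD}),
\begin{equation}
\boxed{\ \bar\sigma_n=\frac{\alpha^4}{2\pi(n-1)}\sum_{k\in\mathbb Z}\sum_{j\ge0}\frac{c_{kj}}{d_{kj}^{\,2}}\ }
\label{main}
\end{equation}
with $\alpha$ the root of Eq.~(\ref{gap}).

The formal limit $\alpha\to0$ checks the normalization. Put $t_k=\alpha^4c_{k0}/d_{k0}^2$. Only the terms with $j=0$ and $0<k<n$ survive. For these $d_{k0}\simeq3\alpha^2/[2x(1-x)]$, and the reflection formula for $\Gamma$ gives the limit
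\begin{equation}
t_k^G=\tfrac1{12}\,x(1-x)(1-2x)\tan\pi x\le\frac1{24\pi}.
\label{free}
\end{equation}
The sum $\sum_kt_k^G/[2\pi(n-1)]$ is exactly the known free boson coefficient $\sigma_n^G$ \cite{elvang}. In particular, $\sigma_2^G=1/(48\pi^2)=0.002111$ and $\sigma_3^G=1/(108\sqrt3\,\pi)=0.001702$.

\begin{table}[t]
\caption{\label{tab}Leading terms of Eq.~(\ref{main}), one for each listed $k$. In Eq.~(\ref{gap}), the constant $g_0$, the $k=0$ term and the remaining sum are $1$, $-1.1532$ and $0.1532$ for $n=2$. They are $\pi/\sqrt3$, $-2.5556$ and $0.7418$ for $n=3$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$\alpha$&$k$&$\Delta_{k0}$&$c_{k0}$&$d_{k0}$\\ \hline
2&$-0.16515$&$0,\,2$&1.8484&0.7480&$-0.4318$\\
 & &$1$&2.0531&0.4692&$0.16223$\\
 & &$-1,\,3$&3.0356&0.3931&$4.179$\\ \hline
3&$-0.26594$&$0,\,3$&1.7688&0.9537&$-0.6401$\\
 & &$1,\,2$&2.1442&0.4620&$0.4533$\\
 & &$-1,\,4$&2.7860&0.4175&$2.976$\\
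\end{tabular}
\end{ruledtabular}
\end{table}

At the interacting saddle a few terms suffice. The roots $\alpha$ in Table~\ref{tab} agree with those of Ref.~\cite{mfs}. The listed terms contribute $25.90$ to $W_2$ and $9.246$ to $W_3$. They contribute $-0.384$ and $-0.661$ to the vanishing sum (\ref{sumrule}). Every omitted term has $d_{kj}>8.96$ for $n=2$ and $d_{kj}>6.19$ for $n=3$. The omitted part of $W_n$ is therefore positive, and is below $0.384/8.96$ and $0.661/6.19$ respectively. We obtain
\begin{align}
0.00306&<\bar\sigma_2<0.00308,\nonumber\\
0.00367&<\bar\sigma_3<0.00373 .
\label{numbers}
\end{align}
These are about $1.45$ and $2.2$ times the Gaussian values. Most of the excess comes from the terms $k=0,n$, which contain the singular mode and are absent in the free theory.

The same terms establish Eq.~(\ref{strict}) for $n\ge4$. For $0<k<n$, put $x'=1-x$, $\nu=\nu_k$, $\nu'=\nu_{n-k}$ and $m=\nu+\nu'$. Then $d_{k0}=(m-1)(m+2)$ and $m-1=\alpha^2(m+1)/[(\nu+x)(\nu'+x')]$, so
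\begin{equation*}
t_k=\frac{(\nu+x)^2(\nu'+x')^2}{(m+1)^2(m+2)^2}\,c_{k0}.
\end{equation*}
Concavity of $\psi$ makes $\sqrt y\,R(y)$ decreasing, and hence its reciprocal $\sqrt y\,R(y+\frac12)$ increasing. Together with $(\nu+x)^2\ge4\nu x$ and $(\nu'+x')^2\ge4\nu'x'$, this gives
\begin{equation*}
\frac{t_k}{t_k^G}\ge\sqrt{\frac{\nu\nu'}{xx'}}\,\Big(\frac2{m+1}\Big)^{3/2}\Big(\frac3{m+2}\Big)^2 .
\end{equation*}
Since $\nu/m$ lies between $x$ and $1/2$, the square root is at least $m$. The resulting function of $m$ decreases for $m\ge1$, and convexity in $x$ gives $m\le s+\sqrt{1+s^2}<1.62$. Hence $t_k>0.74\,t_k^G$. By Eq.~(\ref{free}), these $n-1$ terms together fall short of their Gaussian values by less than $0.0035\,(n-1)$.

For $k=0,n$, put $\mu=\sqrt{1+s^2}-s$. Since $s>1/4$, we have $\mu<0.7808$ and
\begin{equation*}
\frac s{|d_{00}|}=\frac{1+\mu}{2\mu(2+\mu)}>0.41 .
\end{equation*}
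The function $R$ is decreasing and $\Delta_{00}>\Delta_n$, so
\begin{equation*}
c_{00}>\frac{R(\frac12-s)}{2\sqrt\pi}=\frac{\tan\pi s}{2\sqrt\pi\,s\,R(\frac12+s)},
\end{equation*}
where $R(\frac12+s)<R(\frac34)<1.36$. Finally, $g(s)-g(-s)=\pi\tan\pi s$. The gap equation thus gives $\pi\tan\pi s=g(s)>(n-1)\ln2$. Combining these estimates, $t_0+t_n>0.0038\,(n-1)$, which exceeds the shortfall. All other terms in Eq.~(\ref{main}) are positive, so Eq.~(\ref{strict}) follows.

We turn to finite angles, and in particular to the right angle of the lattice calculations. In radial quantization about the corner, $(1-n)a_n(\theta)$ is the ground state energy on a unit sphere that is branched $n$ times over two points a distance $\theta$ apart \cite{casini,lanzetta}. Lanzetta, Moult and Wang \cite{lanzetta} observed that all angles can be described by an affine family of Hamiltonians on one Hilbert space, and deduced a concavity property. We use their family in the following form. Branch the sphere over its poles, and let
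\begin{equation}
H(v)=\int\xi\,T_{00},\qquad\xi=1+v\sin\vartheta\cos\varphi,
\end{equation}
where $\vartheta$ is the polar angle, $T_{00}$ is the energy density and $v=\cos(\theta/2)$.

This operator generates time translations in the metric $\xi^2d\tau^2+d\Omega^2$. A Weyl factor $(1-v^2)/\xi^2$ turns that metric into $(1-v^2)d\tau^2+(1-v^2)d\Omega^2/\xi^2$. The spatial part is again a round unit sphere, on which the poles are a distance $2\arccos v=\theta$ apart. The ground state energy of $H(v)$ per component is therefore
\begin{equation}
e(v)=-(n-1)\sin(\theta/2)\,\bar a_n(\theta).
\label{ev}
\end{equation}
Since $\xi=1$ at the poles, the subtraction of the area law does not depend on $v$.

At $N=\infty$, $e(v)$ is the minimum energy among Gaussian states that obey the constraint on $\Phi^2$ \cite{moshe}. For each component such a state has $\langle\Phi\Phi\rangle=X$ and momentum correlator $\langle\Pi\Pi\rangle=X^{-1}/4$. The constraint fixes the renormalized diagonal of the kernel $X$. It is linear in $X$ and independent of $v$. All terms of $H(v)$ that are proportional to $\Phi^2$ take the same value in every such state, and the gradient energy is linear in $X$. The kinetic energy $\frac18{\rm Tr}\,\xi X^{-1}$ is thus the only nonlinear term.

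For $v=0$ the minimum is $X_0=(2\omega)^{-1}$, where $\omega^2=-\nabla^2+\frac14+\alpha^2/\sin^2\vartheta$. The eigenvalues of $\omega$ are $\Delta_k+l$, with $l=0,1,\dots$. Put $A=(2\omega)^{1/2}$ and $X=A^{-1}(1+Y)A^{-1}$. The admissible $Y$ are those with $1+Y>0$ in the linear space on which $A^{-1}YA^{-1}$ has zero diagonal. Using $(1+Y)^{-1}=1-Y+Y^2(1+Y)^{-1}$, the energy takes the exact form
\begin{equation}
{\cal E}_v(Y)=v\,\ell(Y)+\frac18{\rm Tr}\Big[\xi\,A\,\frac{Y^2}{1+Y}\,A\Big],
\label{energy}
\end{equation}
where $\ell$ is linear in $Y$ and independent of $v$. There is no constant term, because $e(0)=0$ and $X_0$ is axially symmetric. There is no linear term at $v=0$, because $X_0$ is stationary.

For small $v$ the minimizer is $vY_1+O(v^2)$, where $Y_1$ minimizes $\ell(Y)+\frac14{\rm Tr}\,\omega Y^2$ on that linear space. With $\chi=\frac14{\rm Tr}\,\omega Y_1^2$, we then have $\ell(Y_1)=-2\chi$ and $e(v)\simeq-\chi v^2$. Comparison with Eq.~(\ref{ev}) at $v\simeq(\pi-\theta)/2$ gives
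\begin{equation}
\chi=4(n-1)\,\bar\sigma_n .
\end{equation}

This number also controls the operator norm of $Y_1$. Like the perturbation, $Y_1$ transforms as $\cos\varphi$ under rotations. It connects only modes whose labels $k$ differ by $\pm n$, and the frequencies of any two such modes add up to at least $\Delta_{00}$. In the eigenbasis of $\omega$, therefore,
\begin{equation*}
\chi=\frac18\sum_{i,j}(\omega_i+\omega_j)\,|(Y_1)_{ij}|^2\ge\frac{\Delta_{00}}8\,{\rm Tr}\,Y_1^2 .
\end{equation*}
The rotation $\varphi\to\varphi+\pi$ reverses the sign of $Y_1$, so its eigenvalues come in opposite pairs. Hence $\|Y_1\|^2\le\frac12{\rm Tr}\,Y_1^2\le y_n^2$, where
\begin{equation}
y_n=4\sqrt{(n-1)\,\bar\sigma_n/\Delta_{00}} .
\end{equation}

At finite $v$ we take the trial state $Y=tY_1$, with $0\le t<1/y_n$. It satisfies the constraint exactly. As operators, $Y^2(1+Y)^{-1}\le t^2Y_1^2/(1-ty_n)$, and $\xi$ is positive. Moreover ${\rm Tr}[\xi AY_1^2A]=8\chi$, because the $\cos\varphi$ part of $\xi$ drops out under the same rotation. Equation (\ref{energy}) gives
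\begin{equation}
e(v)\le-2\chi vt+\frac{\chi t^2}{1-ty_n}.
\end{equation}
The choice $t=v/(1+vy_n)$ yields $e(v)\le-\chi v^2/(1+vy_n)$. By Eq.~(\ref{ev}), for all $0<\theta\le\pi$,
\begin{equation}
\boxed{\ \bar a_n(\theta)\ge\frac{4\,\bar\sigma_n\cos^2(\theta/2)}{\sin(\theta/2)\,[1+y_n\cos(\theta/2)]}\ }
\label{bound}
\end{equation}
The two sides agree to leading order as $\theta\to\pi$.

Equation (\ref{numbers}) and Table~\ref{tab} give $y_2<0.164$ and $y_3<0.260$. At a right angle,
\begin{align*}
\bar a_2(\pi/2)&>\frac{2\sqrt2\times0.00306}{1+0.164/\sqrt2}>0.0077,\\
\bar a_3(\pi/2)&>\frac{2\sqrt2\times0.00367}{1+0.260/\sqrt2}>0.0087,
\end{align*}
which is Eq.~(\ref{right}). The free boson values are $a_2^G(\pi/2)\simeq0.0064$ and $a_3^G(\pi/2)\simeq0.005$ \cite{casini,helmes}, and the first has been confirmed by Quantum Monte Carlo \cite{ngai}. The $n=2$ coefficient of the interacting theory thus exceeds the Gaussian one by about 20 percent or more. References~\cite{buenobounds,helmes} give the general bound $a_n\ge\sigma_n(\pi-\theta)^2$, based on determinant inequalities that we have not used. Combined with Eq.~(\ref{numbers}), it would give the slightly weaker value $0.0075$ for $n=2$ and the same conclusion.

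For sufficiently large $N$, the flow from the Gaussian to the Wilson-Fisher fixed point therefore raises $a_2(\pi/2)$, by more than $0.001N$, although both fixed points have $N$ gapless modes. The flow from the Wilson-Fisher point into the gapped phase lowers it to zero. The coefficient is thus not monotonic in either direction, which answers the question of Ref.~\cite{devakul} in the negative. The same holds for $a_3(\pi/2)$ and, by Eq.~(\ref{strict}), for every integer $n\ge2$ when $\theta$ is close to $\pi$. A related failure of monotonicity in this model is known for the R\'enyi entropy of a disk at small index \cite{swingle}.

These results may be compared with the data at small $N$. Per component, the series estimates of $a_2(\pi/2)$ are $0.0055$--$0.0059$, $0.0063$ and $0.007(2)$ for $N=1$, $2$ and $3$ \cite{devakul}. They are compatible with a rise toward our bound, although other estimates for $N=3$ are lower \cite{kallin,wessel}. The recent Monte Carlo value for $N=1$ is $0.0050(3)$ \cite{ngai}. Taken together with our bound, it shows that the coefficient per component grows by roughly one half or more between $N=1$ and $N=\infty$. At $N=3$ the R\'enyi defect can depend on how the lattice is cut \cite{zhu}. For the ordinary cut and $n=2$, the measured defect dimension $0.358(5)$ is close to the value $\Delta_0=0.335$ of the saddle used here.

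In conclusion, we have obtained the R\'enyi corner coefficient of the large-$N$ Wilson-Fisher fixed point exactly in the smooth limit, and bounded it from below at every angle. Unlike the von Neumann coefficient, it differs from that of $N$ free bosons already at leading order in $N$. Its approximate proportionality to the number of gapless modes for $N\le3$ does not persist with the same constant at large $N$, and it cannot order fixed points by stability. We have not determined the exact right-angle value, or the $1/N$ corrections that decide where it first exceeds the Gaussian one. Simulations of $O(N)$ models with larger $N$ could locate this crossing.

\end{document}
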